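\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ \ }{\hfill$\Box$\bigskip}

\begin{document}

\title{\textbf{On the edges in cliques of graphs with large spectral radius}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r\geq2$, and let $G$ be a graph with $m$ edges and spectral radius $\lambda$. It is known that $\lambda^{2}>2(1-1/r)m$ forces a copy of $K_{r+1}$. We prove that it forces more than
\[
\frac{r-2}{r}\,m
\]
edges to lie in copies of $K_{r+1}$, and that the constant is best possible. This solves a problem of Zhao, You, Zeng, and Zhang. The result follows from an inequality that is sharp in the whole range of $\lambda^{2}/m$ and for every clique number.

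For every connected $3$-chromatic graph $F$, we also find asymptotically the least number of edges in copies of $F$ when $\lambda^{2}/m>1$ is prescribed. Only three answers occur.\medskip

\textbf{Keywords:} \textit{spectral radius; clique; triangular edge; odd cycle; spectral Tur\'{a}n theorem.}
\end{abstract}

\section{Introduction}

By a theorem of Nosal \cite{Nos70}, a graph with $m$ edges and spectral radius $\lambda$ has a triangle whenever $\lambda^{2}>m$. In 2002 Nikiforov \cite{Nik02} extended this to larger cliques: if $r\geq2$ and
\begin{equation}
\lambda^{2}>2\left(1-\frac{1}{r}\right)m, \label{thr}
\end{equation}
then the graph contains $K_{r+1}$. In this note we ask how many edges these cliques cover.

Write $\tau_{F}(G)$ for the number of edges of $G$ that lie in a copy of a graph $F$, and abbreviate $\tau_{K_{s}}$ to $\tau_{s}$. For graphs of given order and size, $\tau_{3}$ was studied by Erd\H{o}s, Faudree, and Rousseau \cite{EFR92}, F\"{u}redi and Maleki \cite{FuMa17}, and Gruslys and Letzter \cite{GrLe18}. Their results do not apply directly here, since a graph satisfying (\ref{thr}) can be very sparse.

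For $r=2$, Li, Liu, and Zhang \cite{LLZ26} showed that (\ref{thr}) implies $\tau_{3}(G)\geq\sqrt{m}/12$. Recently Zhao, You, Zeng, and Zhang \cite{ZYZZ26} improved this to $\tau_{3}(G)\geq\lambda$, confirming a conjecture of Li, Feng, and Peng \cite{LFP25}. They observed that for $r\geq3$ a positive proportion of the edges is covered, and raised the following problem (\cite{ZYZZ26}, Problem 5.5):

\begin{problem}
\label{pro}For $r\geq3$, find the largest constant $c_{r+1}$ such that every graph $G$ satisfying (\ref{thr}) has $\tau_{r+1}(G)\geq c_{r+1}m$.
\end{problem}

Set $\gamma(G)=\lambda^{2}/(2m)$, so that (\ref{thr}) reads $\gamma(G)>1-1/r$. The local spectral Tur\'{a}n theorem of Liu and Ning \cite{LiNi23} gives $\tau_{r+1}(G)\geq(r\gamma(G)-r+1)m$, but this bound vanishes at the threshold.

For $\omega>r$ and $\gamma\geq1-1/r$, let
\begin{align*}
f_{r,\omega}(\gamma)&=1-\frac{2}{r-1}\left(\gamma-\sqrt{\frac{\omega-1}{\omega-r}\,\gamma\,(r\gamma-r+1)}\right),\\
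f_{r}(\gamma)&=1-\frac{2}{r-1}\left(\gamma-\sqrt{\gamma\,(r\gamma-r+1)}\right).
\end{align*}
Thus $f_{r,\omega}$ decreases to $f_{r}$ as $\omega\rightarrow\infty$. We solve Problem \ref{pro}, together with its analog for every larger value of $\gamma(G)$:

\begin{theorem}
\label{mt}Let $r\geq2$, and let $G$ be a graph with $m$ edges and clique number $\omega$. If $\gamma(G)>1-1/r$, then
\begin{equation}
\tau_{r+1}(G)\geq f_{r,\omega}(\gamma(G))\,m>\frac{r-2}{r}\,m. \label{main}
\end{equation}
For every $\omega>r$, the first inequality is an equality for a family of graphs whose values of $\gamma(G)$ are dense in $(1-1/r,\,1-1/\omega]$. In particular,
\[
c_{r+1}=\frac{r-2}{r}.
\]
\end{theorem}

Our second result concerns graphs other than cliques. Let $\tau_{F}(m,\gamma)$ be the minimum of $\tau_{F}(G)$ over all graphs $G$ with $m$ edges and $\gamma(G)\geq\gamma$.

\begin{theorem}
\label{th2}Let $F$ be a connected graph of chromatic number $r+1\geq3$, and let $1-1/r<\gamma<1$. As $m\rightarrow\infty$, the ratio $\tau_{F}(m,\gamma)/m$ tends to

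\begin{enumerate}
\item[(i)] $f_{r}(\gamma)$, if every neighborhood in $F$ induces a graph of chromatic number $r$;

\item[(ii)] $\gamma$, if $r=2$ and $F$ has a proper $3$-coloring in which the neighborhood of some vertex is monochromatic;

\item[(iii)] $\min\{\gamma,f_{2,3}(\gamma)\}$, if $r=2$ and neither of the above applies.
\end{enumerate}
\end{theorem}

Theorem \ref{th2} covers all connected $3$-chromatic graphs. Case (i) includes the complete multipartite graphs with at least three classes, and case (ii) includes the odd cycles of length at least five. An example for (iii) is the square of a path of order five, with a new vertex joined to both ends of the path.

For graphs of given order and size, an asymptotic solution for $3$-chromatic $F$ is announced in \cite{FuMa17}. In that setting the pentagon behaves differently from longer odd cycles (see Grzesik, Hu, and Volec \cite{GHV19}), whereas in ours it does not.

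Section \ref{sups} develops the method common to both theorems, which are then proved in Sections \ref{mtS} and \ref{th2S}.

\section{Notation and preliminary results}

For a graph $G$ and a vertex $u$ of $G$, we write:\medskip

- $e(G)$ for the number of edges, and $\omega(G)$ for the clique number;\medskip

- $\lambda(G)$ for the spectral radius;\medskip

- $N(u)$ for the neighborhood of $u$, and $d(u)$ for its degree.\medskip

A \emph{painted graph} is a graph each of whose edges is red or blue. Subgraphs inherit the colors. For a painted graph $G$ and $t\in[0,1]$, we write:\medskip

- $R(G)$ and $B(G)$ for the numbers of red and blue edges;\medskip

- $w_{t}(uv)$ for the \emph{weight} of the edge $uv$, which is $1$ if $uv$ is blue and $t$ if it is red;\medskip

- $d_{t}(u)$ for the total weight of the edges at $u$.\medskip

We drop the argument $G$ when it is clear. The \emph{$h$-fold blow-up} of $G$ has $h$ independent copies of each vertex, and copies of adjacent vertices are joined in the color of the original edge. This operation multiplies each of $\lambda^{2}$, $R$, and $B$ by $h^{2}$.

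A painted graph is \emph{$F$-safe} if no homomorphism from $F$ to it maps an edge onto a red edge. This property survives blow-ups and vertex deletions. Being $K_{r+1}$-safe just means that no red edge lies in a $K_{r+1}$.

We use the theorem of Nikiforov \cite{Nik02} in the following form.

\begin{theorem}
[\textbf{Nikiforov}]\label{tNik}If $\omega(G)\leq r$, then $\lambda^{2}(G)\leq2(1-1/r)\,e(G)$.
\end{theorem}

The next lemma, needed only for Theorem \ref{th2}, is a routine application of the regularity method (see \cite{KoSi96}).

\begin{lemma}
\label{rem}Let $F$ be a graph, let $\zeta>0$, and let $n$ be sufficiently large. If no red edge of a painted graph of order $n$ lies in a copy of $F$, then the graph can be made $F$-safe by deleting at most $\zeta n^{2}$ edges.
\end{lemma}

\begin{proof}
Take a partition that is $\varepsilon$-regular for both colors and has at least $1/\varepsilon$ classes, where $\varepsilon$ is small in terms of $\zeta$ and $F$. Delete the edges inside classes, at the exceptional class, and in irregular pairs. Also delete the edges of each color from the pairs in which that color has density below $\zeta/2$. At most $\zeta n^{2}$ edges are lost.

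Suppose that a homomorphism from $F$ to the remaining graph uses a red edge. By the counting lemma, the original graph admits $\Omega(n^{|V(F)|})$ homomorphisms from $F$ that use the same classes and the same colors. One of them is injective, a contradiction.
\end{proof}

\section{\label{sups}Results supporting the proofs of Theorems \ref{mt} and \ref{th2}}

Our plan is taken from Nikiforov's proof of the book theorem in \cite{Nik21}. There, edges on which the eigenvector is small are deleted one at a time, without losing the surplus $\lambda-\sqrt{m}$. The graph that is left is treated by a count of neighborhoods weighted by the eigenvector. A weighted count on triangles is also central in \cite{ZYZZ26}.

We delete vertices instead of edges, and we price a red edge at $t$ times a blue one, resetting $t$ after each deletion. When nothing more can be deleted, every vertex satisfies a weighted degree inequality. We then add these inequalities over a maximum clique, in the spirit of Motzkin and Straus \cite{MoSt65}.

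Call $q:[0,1]\rightarrow[1,\infty)$ a \emph{gauge} if $q$ is continuously differentiable and $q(t)-\eta t^{2}$ is convex for some $\eta>0$. For a painted graph $G$, let
\[
\Lambda_{q}(G)=\max_{0\leq t\leq1}\frac{2\left(B(G)+tR(G)\right)}{q(t)}.
\]
For the rest of this section fix a gauge $q$, and write $\Lambda=\Lambda_{q}$ and $Q=\max q$. Taking $t=1$, we see that
\begin{equation}
\Lambda(G)\geq2e(G)/Q\geq\lambda^{2}(G)/Q. \label{crude}
\end{equation}

\begin{lemma}
\label{opt}Let $G$ be a painted graph with at least one edge, and let the maximum defining $\Lambda$ be attained at $t$. Then
\begin{equation}
\Lambda q(z)-2(B+zR)\geq\eta\Lambda(z-t)^{2}\quad\text{for all }z\in[0,1], \label{conv}
\end{equation}
and
\begin{equation}
2tR\geq\Lambda\,tq^{\prime}(t). \label{stat}
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi(z)$ for the left side of (\ref{conv}). This function is nonnegative on $[0,1]$ and vanishes at $t$, so $\psi^{\prime}(t)(z-t)\geq0$ for all $z\in[0,1]$. The choice $z=0$ gives (\ref{stat}). Since $\psi(z)-\eta\Lambda z^{2}$ is convex,
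\[
\psi(z)\geq\psi^{\prime}(t)(z-t)+\eta\Lambda(z-t)^{2},
\]
and (\ref{conv}) follows.
\end{proof}

In particular, $t$ is unique, and we denote it by $t(G)$. For each graph we fix a nonnegative unit eigenvector $(x_{u})$ to its spectral radius.

Let $c>0$. Define the \emph{surplus} of a painted graph by
\[
\Delta(G)=\lambda^{2}(G)-c\Lambda(G).
\]
If $G$ has an edge, call a vertex $u$ \emph{light} if
\[
\lambda^{2}x_{u}^{2}<\frac{c\,d_{t}(u)}{q(t)},\qquad\text{where }t=t(G).
\]
Deleting a light vertex costs almost no surplus:

\begin{lemma}
\label{del}There is a constant $K=K(q,c)$ such that every light vertex $u$ satisfies
\[
\Delta(G-u)\geq\Delta(G)-K\frac{d^{2}(u)}{\lambda^{2}(G)}.
\]
\end{lemma}

\begin{proof}
Let $t=t(G)$, $y=x_{u}^{2}$, $d=d(u)$, and $\ell(z)=2d_{z}(u)/q(z)$. As $u$ is light,
\[
2\lambda^{2}y<c\ell(t)\leq2cd.
\]
On the restriction of the eigenvector to $G-u$, the adjacency form equals $\lambda(1-2y)$. Hence $y\leq1/2$, and the Rayleigh principle gives
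\begin{align}
\lambda^{2}(G-u)&\geq\lambda^{2}\left(1-\frac{y}{1-y}\right)^{2}\geq\lambda^{2}(1-2y-4y^{2})\nonumber\\
&\geq\lambda^{2}-c\ell(t)-\frac{4c^{2}d^{2}}{\lambda^{2}}. \label{d1}
\end{align}

Next, $|\ell^{\prime}|\leq K_{1}d$, where $K_{1}=2+2\max|q^{\prime}|$. By (\ref{conv}), for every $z\in[0,1]$ we have
\begin{align*}
\frac{2\left(B(G-u)+zR(G-u)\right)}{q(z)}&=\frac{2(B+zR)}{q(z)}-\ell(z)\\
&\leq\Lambda-\frac{\eta\Lambda}{Q}(z-t)^{2}-\ell(t)+K_{1}d\,|z-t|\\
&\leq\Lambda-\ell(t)+\frac{K_{1}^{2}Qd^{2}}{4\eta\Lambda}.
\end{align*}
In view of (\ref{crude}), it follows that
\[
\Lambda(G-u)\leq\Lambda-\ell(t)+\frac{K_{1}^{2}Q^{2}}{4\eta}\cdot\frac{d^{2}}{\lambda^{2}}.
\]
Multiplying by $c$ and subtracting from (\ref{d1}), we obtain the lemma.
\end{proof}

\begin{lemma}
\label{core}If $\Delta(G)>0$, then some blow-up of $G$ has an induced subgraph with positive surplus and no light vertex.
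\end{lemma}

\begin{proof}
Let $n$ be the order of $G$, let $\delta=\Delta(G)$, and set $K_{2}=2Kn^{2}/\delta$. Choose an integer $h\geq2nK_{2}/\delta$, and run the following procedure.\medskip

\textbf{Step 1} Set $i:=0$, and let $G_{0}$ be the $h$-fold blow-up of $G$.\medskip

\textbf{Step 2} If $G_{i}$ has no light vertex, stop.\medskip

\textbf{Step 3} Otherwise obtain $G_{i+1}$ by deleting a light vertex, set $i:=i+1$, and return to Step 2.\medskip

There are at most $nh$ deletions. We claim that throughout the procedure
\[
\Delta(G_{i})\geq\delta h^{2}-iK_{2}\geq\delta h^{2}/2.
\]
The second inequality follows from the choice of $h$, and the first is clear for $i=0$. If the claim holds for $G_{i}$, then $\lambda^{2}(G_{i})\geq\delta h^{2}/2$, while all degrees are at most $nh$. So, by Lemma \ref{del}, the next deletion lowers the surplus by at most $K_{2}$. This proves the claim, and the last graph is as required.
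\end{proof}

We now turn to the counting step. Let $t\in[0,1]$, and let $C$ be a clique of order $s+1\geq2$ such that all edges meeting $C$ have positive weight $w_{t}$. For every vertex $u$, set
\[
L(u)=\sum_{v\in C\cap N(u)}\frac{1}{w_{t}(uv)}.
\]
Given $\phi\geq0$, we call such a clique a \emph{$(t,\phi)$-clique} if\medskip

(a) $L(u)\leq s$ for every vertex $u$;\medskip

(b) $L(u)+L(v)\leq2s-\phi$ for every red edge $uv$.

\begin{lemma}
\label{count}Let $G$ have no light vertex, and let $t=t(G)$. If $G$ has a $(t,\phi)$-clique of order $s+1$, then
\[
s+1+\frac{\phi tR}{\lambda^{2}}\leq\frac{s\,q(t)}{c}.
\]
\end{lemma}

\begin{proof}
Let $C$ be the clique and let $\mu=c/q(t)$, so that $\lambda^{2}x_{u}^{2}\geq\mu d_{t}(u)$ for all $u$. If $v\in C$, the Cauchy--Schwarz inequality yields
\[
\mu d_{t}(v)\leq\lambda^{2}x_{v}^{2}=\Big(\sum_{u\in N(v)}x_{u}\Big)^{2}\leq d_{t}(v)\sum_{u\in N(v)}\frac{x_{u}^{2}}{w_{t}(uv)}.
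\]
Canceling $d_{t}(v)>0$ and summing over $v\in C$, we get $\sum_{u}x_{u}^{2}L(u)\geq(s+1)\mu$. Hence, by (a) and (b),
\begin{align*}
s-(s+1)\mu&\geq\sum_{u}x_{u}^{2}\left(s-L(u)\right)\geq\frac{\mu}{\lambda^{2}}\sum_{u}d_{t}(u)\left(s-L(u)\right)\\
&=\frac{\mu}{\lambda^{2}}\sum_{uv\in E(G)}w_{t}(uv)\left(2s-L(u)-L(v)\right)\geq\frac{\mu\phi tR}{\lambda^{2}}.
\end{align*}
It remains to divide by $\mu$.
\end{proof}

Lemmas \ref{core} and \ref{count} combine into the following criterion.

\begin{theorem}
\label{supt}Let $q$ be a gauge, and let $\mathcal{C}$ be a class of painted graphs closed under blow-ups and vertex deletions. Suppose that every $G\in\mathcal{C}$ with $\lambda^{2}(G)>\Lambda_{q}(G)$ has, for $t=t(G)$ and some $\phi\geq0$, a $(t,\phi)$-clique whose order $s+1$ satisfies
\begin{equation}
s+1+\frac{\phi}{2}\,tq^{\prime}(t)\geq s\,q(t). \label{crit}
\end{equation}
Then $\lambda^{2}(G)\leq\Lambda_{q}(G)$ for all $G\in\mathcal{C}$.
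\end{theorem}

\begin{proof}
Let $M$ be the supremum of $\lambda^{2}/\Lambda$ over the graphs in $\mathcal{C}$ that have an edge. It is finite by (\ref{crude}). Assume that $M>1$, and choose $c\in(1,M)$ so close to $M$ that
\begin{equation}
Q\left(\frac{1}{c}-\frac{1}{M}\right)<1-\frac{1}{M}. \label{cM}
\end{equation}
Some graph in $\mathcal{C}$ has positive surplus. So Lemma \ref{core} provides $G\in\mathcal{C}$ with no light vertex and with
\[
c\Lambda<\lambda^{2}\leq M\Lambda.
\]
Take the clique given by the premise. By (\ref{stat}) and (\ref{crit}),
\[
\frac{\phi tR}{\lambda^{2}}\geq\frac{\phi tR}{M\Lambda}\geq\frac{\phi\,tq^{\prime}(t)}{2M}\geq\frac{s\,q(t)-s-1}{M}.
\]
Substituting in Lemma \ref{count}, we find that
\[
(s+1)\left(1-\frac{1}{M}\right)\leq s\,q(t)\left(\frac{1}{c}-\frac{1}{M}\right),
\]
contrary to (\ref{cM}).
\end{proof}

\section{\label{mtS}Proof of Theorem \ref{mt}}

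Let $k=r-1$. For an integer $p\geq r$, define the gauge
\begin{equation}
q_{p}(t)=1+\frac{t^{2}}{k}+\frac{(1-t)^{2}}{p-k}=1+\frac{1}{p}+\frac{(pt-k)^{2}}{pk(p-k)}, \label{qp}
\end{equation}
and write $\Lambda_{p}$ for $\Lambda_{q_{p}}$. Clearly, $\Lambda_{p}(G)$ is nondecreasing in $p$.

\begin{theorem}
\label{paint}Let $p\geq r\geq2$. If $G$ is a $K_{r+1}$-safe painted graph with $\omega(G)\leq p+1$, then
\[
\lambda^{2}(G)\leq\Lambda_{p}(G).
\]
\end{theorem}

\begin{proof}
We use induction on $p$, and apply Theorem \ref{supt} to the class of all such graphs. Let $G$ be one of them with $\lambda^{2}>\Lambda_{p}$.

If $\omega(G)\leq r$, then Theorem \ref{tNik} gives $\lambda^{2}\leq2e(G)/q_{p}(1)\leq\Lambda_{p}$. If $r<\omega(G)\leq p$, then the induction hypothesis gives $\lambda^{2}\leq\Lambda_{p-1}\leq\Lambda_{p}$. Therefore $\omega(G)=p+1$. Let $C$ be a clique of this order.

Let $t=t(G)$. Since $q_{p}$ is strictly decreasing on $[0,k/p]$, we have $t\geq k/p$. Hence
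\[
\phi=p-k/t
\]
is nonnegative. We shall show that $C$ is a $(t,\phi)$-clique.

Write $g(u)$ for the number of neighbors of $u$ in $C$, and note that $g(u)\leq p$ because $C$ is maximum. If $g(u)\geq r$, then each edge from $u$ to $C$ lies in a $K_{r+1}$ and is blue, so $L(u)=g(u)\leq p$. If $g(u)\leq k$, then $L(u)\leq k/t\leq p$. This proves (a).

Now let $uv$ be a red edge. If $g(u)\leq k$ or $g(v)\leq k$, then
\[
L(u)+L(v)\leq p+k/t=2p-\phi.
\]
Otherwise $L(u)=g(u)$ and $L(v)=g(v)$. As $uv$ lies in no $K_{r+1}$, its ends have at most $r-2$ common neighbors in $C$. Hence
\[
L(u)+L(v)\leq(p+1)+(r-2)=p+k\leq2p-\phi,
\]
proving (b).

Finally, (\ref{qp}) implies that
\[
p+1+\frac{\phi}{2}\,tq_{p}^{\prime}(t)=p+1+\frac{(pt-k)^{2}}{k(p-k)}=p\,q_{p}(t),
\]
so (\ref{crit}) holds, and Theorem \ref{supt} applies.
\end{proof}

\begin{lemma}
\label{alg}Let $G$ be a painted graph with $m$ edges and $\gamma=\gamma(G)>1-1/r$. If $\lambda^{2}\leq\Lambda_{p}$, then $B\geq f_{r,p+1}(\gamma)\,m$.
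\end{lemma}

\begin{proof}
Choose $t\in[0,1]$ with $\lambda^{2}q_{p}(t)\leq2(B+tR)$, and let $z=1-t$ and $\kappa=p/(p-k)$. Since $kq_{p}(t)=r-2z+\kappa z^{2}$ and $B+tR=m-zR$, we get
\[
z\left(2\gamma-\frac{kR}{m}\right)\geq(r\gamma-k)+\kappa\gamma z^{2}\geq2z\sqrt{\kappa\gamma(r\gamma-k)}.
\]
The middle expression is positive, so $z>0$. Thus
\begin{equation}
kR\leq2m\left(\gamma-\sqrt{\kappa\gamma(r\gamma-k)}\right), \label{Rb}
\end{equation}
which is the required inequality.
\end{proof}

\begin{proof}
[Proof of Theorem \ref{mt}]By Theorem \ref{tNik}, $\omega>r$. Paint blue the edges that lie in a $K_{r+1}$, and paint the others red. Theorem \ref{paint} and Lemma \ref{alg}, with $p=\omega-1$, give the first inequality in (\ref{main}).

By the AM--GM inequality, the derivative of $\sqrt{\gamma(r\gamma-k)}$ is at least $\sqrt{r}$. Hence $f_{r,\omega}$ and $f_{r}$ are strictly increasing. Their value at $1-1/r$ is $(r-2)/r$, and the second inequality follows.

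It remains to construct the extremal graphs. Their shape is modeled on the graphs of F\"{u}redi and Maleki \cite{FuMa17}, and on the generalization to cliques suggested by Gruslys and Letzter \cite{GrLe18}.

Let $a\geq b\geq1$ be integers, and set $\lambda=ka+(p-k)b$. Multiplying $a$ and $b$ by a common factor, we may suppose that $ka$ divides $\lambda(a-b)$. Take the complete $(p+1)$-partite graph with $k$ classes of size $a$ and $p-k+1$ classes of size $b$. Add an independent set $I$ of size $\lambda(a-b)/(ka)$, and join it to the first $k$ classes. Call the resulting graph $H_{\omega}(a,b)$; its clique number is $\omega$.

The vector equal to $ka/\lambda$ on $I$ and to $1$ elsewhere is a positive eigenvector with eigenvalue $\lambda$. So $\lambda$ is the spectral radius. The edges in no $K_{r+1}$ are exactly those meeting $I$, and therefore
\[
R=\lambda(a-b),\qquad2m=\lambda^{2}+2\lambda a-ka^{2}-(p-k)b^{2}.
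\]
It follows that
\[
r\lambda^{2}-2km=(\lambda-ka)^{2}+k(p-k)b^{2}=p(p-k)b^{2}.
\]
Thus $\gamma>1-1/r$, and the right side of (\ref{Rb}) equals
\[
\lambda^{2}-\lambda pb=k\lambda(a-b)=kR.
\]
Hence the first inequality in (\ref{main}) is an equality for $H_{\omega}(a,b)$.

Finally, $\lambda^{2}/(2m)$ is a continuous function of $b/a$. It equals $1-1/\omega$ at $b/a=1$, and tends to $1-1/r$ as $b/a\rightarrow0$. So its values are dense in $(1-1/r,\,1-1/\omega]$. Letting $b/a\rightarrow0$, we also see that the constant $(r-2)/r$ cannot be increased.
\end{proof}

\section{\label{th2S}Proof of Theorem \ref{th2}}

We first reduce the problem to $F$-safe graphs. As in \cite{Nik21}, we discard the edges with $x_{u}x_{v}$ below a small multiple of $1/\sqrt{m}$. A related splitting into a dense part and a bipartite part is due to Li, Liu, and Zhang (\cite{LLZ26}, Theorem 1.8).

\begin{lemma}
\label{red}Let $F$ be connected and nonbipartite, let $0<\varepsilon<1$, and let $m$ be sufficiently large. If $G$ is a painted graph with $m$ edges and no red edge in a copy of $F$, then $G$ has an $F$-safe subgraph $G^{\prime}$ with
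\[
\lambda(G^{\prime})\geq\lambda(G)-\varepsilon\sqrt{m}.
\]
\end{lemma}

\begin{proof}
Let $\delta=\varepsilon/8$. We delete four sets of edges, each with $\sum x_{u}x_{v}\leq\delta\sqrt{m}$. The bound on $\lambda(G^{\prime})$ then follows from the Rayleigh principle.

First, delete the edges with $x_{u}x_{v}<\delta/\sqrt{m}$. There are at most $m$ of them. The vertices with $x_{u}=0$ are now isolated, and we drop them.

Second, delete the edges with $x_{u}x_{v}>1/(\delta\sqrt{m})$. For these edges,
\[
\sum x_{u}x_{v}\leq\delta\sqrt{m}\sum x_{u}^{2}x_{v}^{2}\leq\delta\sqrt{m}.
\]
Set $z_{u}=\log(m^{1/4}x_{u})$ and $D=\log(1/\delta)$. Every remaining edge satisfies
\begin{equation}
|z_{u}+z_{v}|\leq D. \label{zz}
\end{equation}

Third, let $J=\lceil\delta^{-2}\rceil$, and choose $j\in\{1,\ldots,J\}$ such that the set
\[
X=\{u:jD<|z_{u}|\leq(j+1)D\}
\]
satisfies $\sum_{u\in X}x_{u}^{2}\leq1/J$. Delete the edges meeting $X$. For these edges,
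\[
\sum x_{u}x_{v}\leq\Big(m\sum x_{u}^{2}x_{v}^{2}\Big)^{1/2}\leq\sqrt{m/J}\leq\delta\sqrt{m}.
\]

Let $U=\{u:|z_{u}|\leq jD\}$ and $W=\{u:|z_{u}|>(j+1)D\}$. By (\ref{zz}), no remaining edge joins $U$ to $W$, and the graph on $W$ is bipartite according to the sign of $z_{u}$. So every homomorphic image of $F$ lies within $U$.

Fourth, note that $x_{u}\geq\delta^{J}m^{-1/4}$ on $U$, whence $|U|\leq\delta^{-2J}\sqrt{m}$. Add isolated vertices to the graph on $U$ to bring its order to $\lceil\delta^{-2J}\sqrt{m}\rceil$. By Lemma \ref{rem}, it can be made $F$-safe by deleting at most $\delta^{2}m$ edges. Each of them has $x_{u}x_{v}\leq1/(\delta\sqrt{m})$, completing the proof.
\end{proof}

\begin{lemma}
\label{three}Let $F$ be as in case (ii) or (iii), and let $G$ be an $F$-safe painted graph with $m$ edges and $\gamma=\gamma(G)>1/2$. Then $B\geq\gamma m$ in case (ii), and $B\geq\min\{\gamma,f_{2,3}(\gamma)\}\,m$ in case (iii).
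\end{lemma}

\begin{proof}
Here $r=2$, so $q_{2}(t)=1+t^{2}+(1-t)^{2}$. In case (ii), let $q_{\ast}(t)=1+t$. In case (iii), let
\[
q_{\ast}(t)=
\begin{cases}
1+(2\sqrt{2}-2)t, & \text{if }0\leq t\leq1/\sqrt{2},\\
q_{2}(t), & \text{if }1/\sqrt{2}\leq t\leq1.
\end{cases}
\]
The linear piece is tangent to $q_{2}$, so in this case $q_{\ast}\leq q_{2}$. In both cases $q_{\ast}$ is convex and continuously differentiable. For $0<\varepsilon<1/2$, the function
\[
q(t)=q_{\ast}(t)-\varepsilon t(1-t)
\]
is a gauge with $q(0)=1$ and $q\leq q_{\ast}\leq2$.

We apply Theorem \ref{supt} to the class of $F$-safe graphs. Let $H$ be such a graph with $\lambda^{2}(H)>\Lambda_{q}(H)$, and let $C$ be a maximum clique of $H$, of order $s+1$. Write $g(u)\leq s$ for the number of neighbors of $u$ in $C$. We claim that $s\geq2$, that all edges meeting $C$ are blue, and that
\begin{equation}
g(u)+g(v)\leq2\quad\text{for every red edge }uv. \label{two}
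\end{equation}

\emph{Case (ii).} Since $\lambda^{2}(H)>2e(H)/q(1)=e(H)$, Theorem \ref{tNik} gives $s\geq2$. Fix a proper $3$-coloring of $F$ in which some vertex $w$ has a monochromatic neighborhood.

Let $uv$ be an edge of $H$ such that $u$ lies in a triangle. Map the three color classes to this triangle, sending $N(w)$ to $u$, and then move $w$ to $v$. This is a homomorphism, so $uv$ is blue. Thus the edges meeting $C$ are blue. Moreover, the ends of a red edge lie in no triangle, so each of them has at most one neighbor in $C$. This proves the claim.\medskip

\emph{Case (iii).} As $F$ is $3$-chromatic, $H$ is $K_{3}$-safe. Since $\lambda^{2}(H)>\Lambda_{q}(H)\geq\Lambda_{2}(H)$, Theorem \ref{paint} gives $s\geq3$. Because (i) fails, $F$ has a vertex $w$ in no triangle.

Let $uv$ be an edge of $H$ such that $u$ lies in a $K_{4}$. Map $w$ to $v$, map $N(w)$ to $u$, and map the rest of $F$ to the other three vertices of this $K_{4}$ by a proper $3$-coloring. We see that $uv$ is blue. Thus the edges meeting $C$ are blue.

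Now let $uv$ be a red edge, and assume that $g(u)+g(v)\geq3$. Neither $u$ nor $v$ lies in a $K_{4}$, and they have no common neighbor. So, by symmetry, there are distinct $c_{1},c_{2},c_{3},c_{4}\in C$ with $c_{1}\in N(u)$ and $c_{2},c_{3}\in N(v)$. Pick $w^{\prime}\in N(w)$, and color $F$ properly with $c_{2},c_{3},c_{4}$ so that $w^{\prime}$ gets $c_{4}$. Then move $w$ to $u$, move $w^{\prime}$ to $v$, and move the other neighbors of $w$ to $c_{1}$. Since $N(w)$ is independent, the neighbors of $w^{\prime}$ other than $w$ stay at $c_{2}$ or $c_{3}$, and the new map is a homomorphism. It uses the red edge $uv$, a contradiction. This proves the claim.\medskip

In both cases $L=g$, and by (\ref{two}), $C$ is a $(t,2s-2)$-clique for $t=t(H)$. Convexity and $q(0)=1$ give $tq^{\prime}(t)\geq q(t)-1$. Hence
\[
s+1+(s-1)\,tq^{\prime}(t)\geq s\,q(t)+2-q(t)\geq s\,q(t),
\]
which is (\ref{crit}). Theorem \ref{supt} now implies that $\lambda^{2}(G)\leq\Lambda_{q}(G)$. Letting $\varepsilon\rightarrow0$, we obtain
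\[
\lambda^{2}(G)\leq\max_{0\leq t\leq1}\frac{2(B+tR)}{q_{\ast}(t)}.
\]

This ratio is monotone on any interval where $q_{\ast}$ is linear. In case (ii) we get $\lambda^{2}\leq\max\{2B,m\}$, and so $2B\geq\lambda^{2}=2\gamma m$. In case (iii) we get $\lambda^{2}\leq\max\{2B,\Lambda_{2}\}$, and Lemma \ref{alg} completes the proof.
\end{proof}

\begin{proof}
[Proof of Theorem \ref{th2}]Write $f(\gamma)$ for the asserted limit. In each case $f$ is continuous and increasing.

For the lower bound, let $\varepsilon>0$ be small, let $m$ be large, and let $G$ have $m$ edges and $\gamma(G)\geq\gamma$. Paint blue the edges in copies of $F$, and paint the others red. Take the subgraph given by Lemma \ref{red}, and replace each lost edge by an isolated edge of the same color. The resulting graph $G^{\prime\prime}$ is $F$-safe and has $m$ edges, with
\[
B(G^{\prime\prime})=\tau_{F}(G),\qquad\gamma(G^{\prime\prime})\geq\gamma-2\varepsilon.
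\]
Since $F$ has chromatic number $r+1$, the graph $G^{\prime\prime}$ is also $K_{r+1}$-safe. Apply Theorem \ref{paint} and Lemma \ref{alg} in case (i), and Lemma \ref{three} in the other cases. We get $\tau_{F}(G)\geq f(\gamma-2\varepsilon)\,m$, as required.

For the upper bound, note that isolated edges lie in no copy of $F$. A clique of order $\lceil\sqrt{2\gamma m}\rceil+1$, completed to $m$ edges by isolated edges, shows that
\[
\tau_{F}(m,\gamma)\leq(\gamma+o(1))\,m.
\]
This settles case (ii). It also settles case (iii) for $\gamma\geq2/3$, because then $f_{2,3}(\gamma)\geq1$.

Next, let $\gamma<1-1/\omega$, and choose $a,b$ so that $\gamma(H_{\omega}(a,b))$ is slightly above $\gamma$. Take the largest blow-up of $H_{\omega}(a,b)$ with at most $m$ edges, and complete it to $m$ edges by $O(\sqrt{m})$ isolated edges. If no copy of $F$ meets the blow-up of $I$, this construction shows that
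\[
\limsup_{m\rightarrow\infty}\frac{\tau_{F}(m,\gamma)}{m}\leq f_{r,\omega}(\gamma).
\]

In case (i) no copy of $F$ meets that set, because the neighborhoods of its vertices are $(r-1)$-partite. So we may let $\omega\rightarrow\infty$.

In case (iii), with $\gamma<2/3$, take $\omega=3$. The graph then has a proper $3$-coloring in which every vertex in the blow-up of $I$ has a monochromatic neighborhood. A copy of $F$ through such a vertex would put $F$ in case (ii). This completes the proof.
\end{proof}

\section{Concluding remarks}

The proof of Theorem \ref{th2} gives $\tau_{F}(m,\gamma)\geq(f_{r}(\gamma)-o(1))\,m$ for every connected $F$ of chromatic number $r+1\geq3$. For $r\geq3$, we have not determined the limit outside case (i).

Since $q_{p}(t)\geq1+t^{2}/(r-1)$, Theorem \ref{paint} implies that every graph with $m$ edges satisfies
\[
\lambda^{4}\leq2\tau_{r+1}\lambda^{2}+(r-1)(m-\tau_{r+1})^{2}
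\]
for every $r\geq2$. It would be interesting to treat all clique orders at once. Is it true that
\[
\lambda^{4}\leq2\theta\lambda^{2}+\sum_{s\geq2}\left(\max\{\tau_{s}-\theta,0\}\right)^{2}
\]
for every graph and every $\theta\geq0$? We were unable to prove this.

\end{document}
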